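\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ini}{in}

\title[Harmonic algebras of alcoved polytopes]
{A short proof of the Konoike--Miyashita--Tani theorem on harmonic
algebras of alcoved polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konoike, Miyashita and Tani determined all initial algebras and the
canonical ideal of the harmonic algebra of a type~$A$ alcoved polytope $P$.
Their proof constructs laminar lattice zonotopes inside $P$. We prove the
same results without that construction, by an induction on degree that
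replaces $P$ by $P\cap(P-v)$ for an explicit $0/1$ vector $v$. The
inductive step is verified by taking one coordinatewise minimum and one
coordinatewise maximum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $\kk$ be a field of characteristic zero. Pair $\kk[x_1,\dots,x_n]$
with $\kk[y_1,\dots,y_n]$ by $\langle f,g\rangle=(f(\partial_y)g)(0)$.
For a bounded set $K\subseteq\RR^n$, the \emph{harmonic space} $V(K)$
consists of all $g$ orthogonal to the top-degree form of every nonzero
polynomial that vanishes on $K\cap\ZZ^n$. It is a graded space of dimension
$|K\cap\ZZ^n|$. For a lattice polytope $P$, Reiner and Rhoades
\cite[Proposition~5.4]{RR} introduced the \emph{harmonic algebra} and its
\emph{interior ideal}
\[
 \HH_P=\bigoplus_{m\ge0}y_0^m\,V(mP),\qquad
 \overline\HH_P=\bigoplus_{m\ge1}y_0^m\,V(\operatorname{relint}mP).
\]
They are bigraded by $\deg y_0=(1,0)$ and $\deg y_i=(0,1)$ for $i\ge1$.

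For a real matrix $c=(c_{ij})_{0\le i,j\le n}$ put
\[
 P(c)=\{x\in\RR^n: x_j-x_i\le c_{ij}\text{ for all }0\le i,j\le n\},
 \qquad\text{where }x_0=0.
\]
A diagonal entry just imposes the condition $0\le c_{ii}$. A \emph{(type $A$)
alcoved polytope} \cite{LP} is a nonempty $P(c)$ with $c$ integral.
To \emph{compress} a polytope in direction $i$ is to replace each nonempty
fibre $[L,U]$ parallel to $e_i$ by $[0,U-L]$. The result is again a polytope,
since $U-L$ is concave and piecewise linear.

\begin{theorem}[{Konoike--Miyashita--Tani \cite[Theorems~1.2 and~1.3]{KMT}}]
Let $P\subseteq\RR^n$ be an alcoved polytope. Fix any monomial order
$\prec$ on $\kk[y_0,\dots,y_n]$, and let $\sigma$ be the permutation of
$1,\dots,n$ with $y_{\sigma(1)}\prec\dots\prec y_{\sigma(n)}$. Let $Q_\sigma$
be obtained by compressing $P$ in directions $\sigma(1),\dots,\sigma(n)$ in
turn. Put $C=\RR_{\ge0}(\{1\}\times Q_\sigma)$, and let $A$ be the span of the
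monomials $y_0^my^\alpha$ with $(m,\alpha)\in C\cap\ZZ^{n+1}$.
\begin{enumerate}
\item[(A)] We have $\ini\HH_P=A$. Both $\HH_P$ and $A$ are finitely
generated, normal and Cohen--Macaulay.
\item[(B)] If $\dim P=n$, then $J=y_1\cdots y_n\overline\HH_P$ is a radical
ideal of $\HH_P$, its initial ideal is the canonical ideal $\omega_A$ of $A$,
and $\omega_{\HH_P}\cong J\cong\overline\HH_P(0,-n)$ as bigraded modules.
\end{enumerate}
\end{theorem}

Here $\ini W$ is the span of the initial monomials of the nonzero elements
of $W$.

\subsection*{Previous work}
Reiner and Rhoades conjectured that $\HH_P$ is always finitely generated and
Cohen--Macaulay, with canonical module a shift of $\overline\HH_P$. They
proved this for antiblocking polytopes and order polytopes \cite{RR}.
Cavey \cite{Cav} showed that finite generation can fail. Crowley and Partida
\cite{CP} proved the conjecture for unimodular zonotopes, and Libman and
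Miller \cite{LM} proved finite generation for hypersimplices.

To my knowledge, the only proof of the theorem above is that of \cite{KMT}.
For each lattice point of $Q_\sigma$ it builds a zonotope in $P$ whose
generators are the indicator vectors of a laminar family. Its core is a lemma
that lifts such zonotopes along coordinate projections while preserving
laminarity \cite[Lemma~4.1]{KMT}. Miyashita \cite{Miy} has since used
extended Rees algebras to show that
$\omega_{\HH_P}\cong\overline\HH_P(0,-\dim P)$ whenever $\HH_P$ is finitely
generated and Cohen--Macaulay. That gives another route from (A) to the last
assertion of (B). We use no result of either paper.

\subsection*{What is new}
The theorem is not new. The proof is simpler in three places.
\begin{enumerate}
\item The main simplification is Lemma~\ref{lem:peel}. It produces a basis of
$V(P)$ one linear factor at a time, and the induction keeps track of nothing
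but a smaller alcoved polytope. This removes the zonotopes, the laminar
families, their lifting and the exponential sums of \cite[Section~4]{KMT}.
\item The inequalities of a compressed polytope have coefficient sum~$1$
(Lemma~\ref{lem:elim}). This identifies $\ini J$ by a substitution, with no
separate study of how interiors compress.
\item The bigrading of the canonical module follows by applying a standard
singly graded lemma twice. No Ext groups or Hilbert series are computed.
\end{enumerate}
From \cite{KMT} we keep the general plan: find enough harmonic polynomials
with distinct initial monomials, then transfer properties from the initial
algebra. The use of Fourier--Motzkin elimination and the unit cube argument
for $J\subseteq\HH_P$ are also theirs. The closure of difference constraints
under minimum and maximum is a basic tool of discrete convex analysis
\cite[Chapter~5]{Mur}.

\subsection*{Quoted results}
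Besides the basic properties of $V(K)$, $\HH_P$ and $\overline\HH_P$ recalled
above, we quote two general facts. Both are also used in \cite{KMT}, and we
need them only in Section~\ref{sec:proof}.

\begin{enumerate}
\item[(F1)] (Gordan, Hochster, Danilov, Stanley; see
\cite[Section~6.1 and Theorem~6.3.5]{BH}.)
If $C\subseteq\RR_{\ge0}^{n+1}$ is a rational polyhedral cone, then
$A=\kk[C\cap\ZZ^{n+1}]$ is finitely generated, normal and Cohen--Macaulay.
Its multigraded canonical module is the ideal $\omega_A$ spanned by the
monomials with exponent in the relative interior of $C$.
\item[(F2)] (Conca--Herzog--Valla \cite{CHV}; Bruns--Conca
\cite[Theorem~3.16]{BC03}, \cite[Lemma~4.1]{BC01}.)
Give the variables of a polynomial ring positive integer degrees. Let $H$
be a graded subalgebra such that $\ini H$ is finitely generated, normal and
Cohen--Macaulay. Then $H$ has these three properties. If $J$ is a graded
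ideal of $H$ and $\ini J$ is the graded canonical module of $\ini H$, then
$J$ is the graded canonical module of $H$, with no shift.
\end{enumerate}

Permuting coordinates preserves the class of alcoved polytopes, so from now
on we assume $y_1\prec\dots\prec y_n$. We write $\one$ for an all-ones vector
or matrix.

\section{Compression}

For a possibly empty polytope $K$, let $Q(K)$ be the result of compressing
$K$ in all directions, in increasing order. For $a\ge0$, let $K_a$ be the set
of points $(x_2,\dots,x_n)$ over which $K$ has a nonempty fibre of length at
least $a$. This is the slice $x_1=a$ of the first compression. The later
compressions act on each such slice separately, so
\begin{equation}\label{eq:slice}
 (a,\beta)\in Q(K)\iff a\ge0\ \text{ and }\ \beta\in Q(K_a).
\end{equation}
Note that $K_0$ is the projection of $K$ and that
$K_{a+1}=(K\cap(K-e_1))_a$. If $\pi$ forgets the first $k-1$ coordinates,
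\eqref{eq:slice} therefore gives
\begin{align}
 \alpha\in Q(K)&\iff\pi\alpha\in Q(\pi K)
   &&\text{if }\alpha_1=\dots=\alpha_{k-1}=0,\label{eq:zero}\\
 \alpha\in Q(K)&\iff\alpha-e_1\in Q\bigl(K\cap(K-e_1)\bigr)
   &&\text{if }\alpha_1\ge1.\label{eq:one}
\end{align}

\begin{lemma}\label{lem:elim}
\textup{(a)} If $c$ is integral, then $P(c)$ and $Q(P(c))$ have the same
number of lattice points.

\textup{(b)} There is a finite set $\Lambda_n$ of linear forms
$\lambda(c,\alpha)$, each with integer coefficients summing to $1$, such that
for every real matrix $c$,
\[
 Q(P(c))=\{\alpha\in\RR^n:\lambda(c,\alpha)\ge0
 \text{ for all }\lambda\in\Lambda_n\}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, and show also that the variables $c_{ij}$ have
nonnegative coefficients in each $\lambda$. For $n=0$ nothing is compressed,
and we take $\Lambda_0=\{c_{00}\}$.

Let $n\ge1$. If $c_{11}<0$, then $P(c)$ is empty. Otherwise, over a point
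satisfying the inequalities that do not involve the index $1$, the fibre of
$P(c)$ is given by
\[
 L:=\max_{j\ne1}(x_j-c_{1j})\ \le\ x_1\ \le\ \min_{i\ne1}(x_i+c_{i1})=:U.
\]
Writing out the condition $U-L\ge a$, we obtain $P(c)_a=P(c^{(a)})$ for
$a\ge0$, where
\begin{equation}\label{eq:min}
 c^{(a)}_{ij}=\min(c_{ij},\ c_{i1}+c_{1j}-a)\qquad(i,j\in\{0,2,\dots,n\}).
\end{equation}

(a) Over a lattice point, $L$ and $U$ are integers. So the first compression
preserves the number of lattice points. Now apply the induction hypothesis to
its slices $P(c^{(a)})$ for $a=0,1,2,\dots$.

(b) By \eqref{eq:slice}, the point $(a,\beta)$ lies in $Q(P(c))$ if and only if
\[
 a\ge0,\qquad c_{11}\ge0,\qquad
 \lambda(c^{(a)},\beta)\ge0\ \text{ for all }\lambda\in\Lambda_{n-1}.
\]
By the nonnegativity of the coefficients, $\lambda(c^{(a)},\beta)$ is the
minimum of the finitely many linear forms obtained by replacing each
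$c^{(a)}_{ij}$ by one of the two terms in \eqref{eq:min}. Both terms have
coefficient sum $1$, and nonnegative coefficients on the entries of $c$. So
these forms, together with $a$ and $c_{11}$, serve as $\Lambda_n$.
\end{proof}

\section{A harmonic basis, one factor at a time}

The following lemma is the key step. It says that all unit steps in direction
$e_k$ in a projection of $P$ lift to steps in $P$ in one common direction $v$.

\begin{lemma}\label{lem:peel}
Let $P\subseteq\RR^n$ be an alcoved polytope, let $1\le k\le n$, and let $\pi$
forget the first $k-1$ coordinates. Let $v$ be the sum of those $e_j$,
$1\le j\le k$, for which $x_j-x_k$ is constant on $P$. Then
\[
 \pi\bigl(P\cap(P-v)\bigr)=\pi P\cap(\pi P-e_k).
\]
\end{lemma}

\begin{proof}
The inclusion $\subseteq$ holds because $\pi v=e_k$.

For the converse, write $P=P(c)$ with $c$ integral. Let
$\widehat P\subseteq\RR^{n+1}$ be the set of all solutions of the inequalities
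$x_j\le x_i+c_{ij}$, with $x_0$ now free. Thus $P$ is the slice $x_0=0$ of
$\widehat P$, and $\widehat P=P+\RR\one$. Each inequality is preserved by
coordinatewise minima and maxima, and by rounding all coordinates down or all
coordinates up. Hence the nonempty compact slice $x_k=0$ of $\widehat P$ has a
coordinatewise least element $l$ and a greatest element $r$, and both are
integral. The numbers $l_j$ and $r_j$ are the minimum and maximum of
$x_j-x_k$ on $P$.

Let $p,q\in P$ satisfy $\pi q=\pi p+e_k$. We must find $z\in P$ with
$\pi z=\pi p$ and $z+v\in P$. Put $t=p_k$, so that $p\le r+t\one$ and
$q\ge l+(t+1)\one$. Define two points of $\widehat P$ by
\[
 z=\min\bigl(q,\ r+t\one\bigr),\qquad
 z'=\max\bigl(z,\ l+(t+1)\one\bigr).
\]
We compare their coordinates.
\begin{itemize}
\item If $j=0$ or $j>k$, then $l_j+t+1\le q_j=p_j\le r_j+t$, so
$z_j=z'_j=p_j$.
\item If $1\le j\le k$ and $l_j<r_j$, then $r_j\ge l_j+1$. So
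$z_j\ge l_j+t+1$ and $z'_j=z_j$.
\item If $1\le j\le k$ and $l_j=r_j$, then $z_j=l_j+t$ and $z'_j=z_j+1$.
In particular $z_k=t=p_k$.
\end{itemize}
Thus $z,z'\in P$, $\pi z=\pi p$ and $z'=z+v$.
\end{proof}

The next lemma is a special case of the Minkowski sum theorem of \cite{RR}.
We prove it directly.

\begin{lemma}\label{lem:mult}
If $K,K'\subseteq\RR^n$ are bounded, $v\in\ZZ^n$ and
$K'\cup(K'+v)\subseteq K$, then $(v\cdot y)\,V(K')\subseteq V(K)$.
\end{lemma}

\begin{proof}
Let $f\neq0$ vanish on $K\cap\ZZ^n$, and let $F$ be its top-degree form. Then
$f(x+v)-f(x)$ vanishes on $K'\cap\ZZ^n$, and the directional derivative
$\partial_vF$ is either zero or the top-degree form of this difference. So
$\langle F,(v\cdot y)g\rangle=\langle\partial_vF,g\rangle=0$ for all
$g\in V(K')$.
\end{proof}

\begin{proposition}\label{prop:basis}
Let $P=P(c)$ with $c$ integral; $P$ may be empty. Then $\ini V(P)$ is spanned
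by the monomials $y^\alpha$ with $\alpha\in Q(P)\cap\ZZ^n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:elim}(a), the number of these monomials is
$\dim V(P)=\dim\ini V(P)$. So it suffices to find, for each
$\alpha\in Q(P)\cap\ZZ^n$, an element of $V(P)$ with initial monomial
$y^\alpha$. We use induction on $\alpha_1+\dots+\alpha_n$, for all $P$ at once.

Since $\alpha$ exists, $P$ is nonempty. Rounding down any point of $P$ gives a
lattice point of $P$, so $1\in V(P)$. This settles the case $\alpha=0$.

Otherwise let $k$ be the first index with $\alpha_k\ge1$. Take $\pi$ and $v$
from Lemma~\ref{lem:peel}, and put $P'=P\cap(P-v)$. Then $P'=P(c')$ for the
integral matrix $c'_{ij}=\min(c_{ij},\,c_{ij}+v_i-v_j)$, where $v_0=0$.
By \eqref{eq:zero} we have $\pi\alpha\in Q(\pi P)$. The first coordinate of
$\pi P$ is $x_k$, so \eqref{eq:one} and Lemma~\ref{lem:peel} give
\[
 \pi\alpha-e_k\in Q\bigl(\pi P\cap(\pi P-e_k)\bigr)=Q(\pi P').
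\]
By \eqref{eq:zero} again, $\alpha-e_k\in Q(P')$. By induction, some
$g\in V(P')$ has initial monomial $y^{\alpha-e_k}$. The product
$(v\cdot y)g$ lies in $V(P)$ by Lemma~\ref{lem:mult}. Its initial monomial is
$y^\alpha$, because $y_k$ is the largest variable in $v\cdot y$.
\end{proof}

\begin{example}
Take $P=\{0\le x_1\le x_2\le2,\ x_2-x_1\le1\}$, as in \cite{KMT}, and
$\alpha=(0,2)$. Since $x_1-x_2$ is not constant on $P$, the first step uses
$v=e_2$ and leaves the segment $\{0\le x_1=x_2\le1\}$. There $x_1-x_2$ is
constant, so the second step uses $v=e_1+e_2$ and leaves a point. We obtain
$y_2(y_1+y_2)\in V(P)$, with initial monomial $y_2^2$.
\end{example}

\section{Proof of the theorem}\label{sec:proof}

Write $P=P(c)$ with $c$ integral and with $c_{ii}=1$ for all $i$.

\subsection*{Part (A)}
The set $P(mc)$ equals $mP$ for real $m\ge0$ and is empty for $m<0$.
Compression commutes with dilation, so Lemma~\ref{lem:elim}(b) gives
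\begin{equation}\label{eq:cone}
 C=\{(m,\alpha):\alpha\in Q(P(mc))\}
  =\{(m,\alpha):\lambda(mc,\alpha)\ge0\text{ for all }\lambda\in\Lambda_n\}.
\end{equation}
Thus $C$ is a rational polyhedral cone in $\RR^{n+1}_{\ge0}$.
Proposition~\ref{prop:basis}, applied to each summand $y_0^mV(P(mc))$ of
$\HH_P$, gives $\ini\HH_P=A$. The rest of (A) follows from (F1) and (F2).

\subsection*{Part (B)}
Assume $\dim P=n$. For an integer $m\ge1$, the interior of $mP$ has the same
lattice points as $P(mc-\one)$. For $m\le0$, the set $P(mc-\one)$ is empty,
because its matrix has negative diagonal. Hence
\[
 J=\bigoplus_{m\in\ZZ}y_0^m\,y_1\cdots y_n\,V\bigl(P(mc-\one)\bigr).
\]
Since $P(mc-\one)+\{0,1\}^n\subseteq P(mc)$, applying Lemma~\ref{lem:mult}
with $v=e_1,\dots,e_n$ in turn shows that $J\subseteq\HH_P$. As
$\overline\HH_P$ is an ideal, so is $J$. Multiplication by $y_1\cdots y_n$ is
a bigraded isomorphism $\overline\HH_P(0,-n)\to J$.

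\smallskip\noindent\emph{The initial ideal.}
Each $\lambda\in\Lambda_n$ has coefficient sum $1$, so
$\lambda(mc-\one,\alpha-\one)=\lambda(mc,\alpha)-1$. For
$(m,\alpha)\in\ZZ^{n+1}$, Proposition~\ref{prop:basis} and
Lemma~\ref{lem:elim}(b) therefore give
\[
 y_0^my^\alpha\in\ini J
 \iff\alpha-\one\in Q\bigl(P(mc-\one)\bigr)
 \iff\lambda(mc,\alpha)>0\text{ for all }\lambda\in\Lambda_n.
\]
Large dilates of $P$ have interior lattice points, so $J\ne0$ and these strict
inequalities have a common solution. By \eqref{eq:cone}, they then define the
interior of $C$, which is nonempty. Thus $\ini J=\omega_A$.

\smallskip\noindent\emph{$J$ is radical.}
Let $f\in\HH_P\setminus J$, and choose $g\in f+J$ with least initial monomial.
This monomial is not in $\ini J$, so its exponent lies on the boundary of $C$.
So do all positive multiples of the exponent. Hence $g^N\notin J$, and so
$f^N\notin J$, for all $N\ge1$.

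\smallskip\noindent\emph{$J$ is the bigraded canonical module.}
For $s=1,2$, coarsen the bigrading by giving bidegree $(m,d)$ the degree
$sm+d$. This turns the bigraded canonical module $\omega_{\HH_P}$ into the
graded one. By (F1) and (F2), there is an isomorphism
$\varphi_s\colon J\to\omega_{\HH_P}$ preserving the degree $sm+d$. Since $J$
is a nonzero ideal of the Noetherian normal domain $\HH_P$, its automorphism
$\varphi_2^{-1}\varphi_1$ is multiplication by a unit of $\HH_P$, that is, by
a scalar. So $\varphi_1$ preserves both $m+d$ and $2m+d$, and hence preserves
the bidegree. \qed

\end{document}
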